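\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rk}{rk}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of Kr\"auter's conjecture on permanents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kr\"auter's conjecture, proved by Budrevich and Guterman, gives the largest permanent of a $(-1,1)$-matrix of prescribed order and rank and describes the extremal matrices. We give a short self-contained proof of both parts. It rests on Laplace expansion along one or two rows and on a count of the columns whose deletion lowers the rank.
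\end{abstract}

\section{Introduction}

This note concerns the size of the following matrix function.

\begin{definition}
The \emph{permanent} of an $n\times n$ matrix $A=(a_{ij})$ is the sum
$\per A=\sum_{\sigma}\prod_{i=1}^n a_{i\sigma(i)}$
over all permutations $\sigma$ of $\{1,\dots,n\}$.
\end{definition}

Permanents are hard to evaluate \cite{Valiant}, and much of their theory consists of inequalities \cite{Minc}. For matrices with entries $\pm1$, cancellation makes such inequalities delicate; see \cite{Wanless} for background and \cite{IR} for recent work on the values that occur.

Write $M_{k,n}(\pm1)$ for the set of $k\times n$ matrices with entries $\pm1$, and put $M_n(\pm1)=M_{n,n}(\pm1)$. Their ranks are the same over all fields of characteristic zero, so we work over the reals. The trivial bound $|\per A|\le n!$ is attained only in rank one, and in 1974 Wang raised the following question.

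\begin{problem}[Wang \cite{Wang}]
How large can $|\per A|$ be if $A\in M_n(\pm1)$ is nonsingular?
\end{problem}

Kr\"auter and Seifter \cite{KS,Seifter} proposed an answer and verified it for several classes of matrices. It involves the following family.

\begin{notation}
For $0\le l\le k\le n$, let $D_{(n,k,l)}$ be the $k\times n$ matrix with $-1$ in the positions $(1,1),\dots,(l,l)$ and $1$ elsewhere. We abbreviate
\[
D_{(n,l)}=D_{(n,n,l)},\qquad d(n,l)=\per D_{(n,l)},\qquad H=D_{(4,4)}.
\]
We write $A\sim B$ if $A$ can be turned into $B$ by permuting and negating rows and columns.
\end{notation}

The relation $\sim$ preserves the rank and the absolute value of the permanent. Since $D_{(n,l)}$ is symmetric, allowing transposition as well would not enlarge its class.

In 1985 Kr\"auter \cite{Kr} conjectured a sharp bound for every rank when $n\ge5$; see also \cite[Conjecture 37]{Minc87}. Budrevich and Guterman proved the conjecture in the following form, which includes the small orders.

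\begin{theorem}[Budrevich and Guterman \cite{BG}]\label{main}
Let $n\ge2$, and let $A\in M_n(\pm1)$ have rank $r+1$. Unless $A\sim H$, we have
\[
|\per A|\le \per D_{(n,r)},
\]
with equality if and only if $A\sim D_{(n,r)}$.
\end{theorem}

The exception is necessary: $H$ is nonsingular and $\per H=8>4=\per D_{(4,3)}$.

The only earlier proof we know is that of \cite{BG}. For nonsingular matrices it uses a long reduction to normal forms, followed by separate arguments for $n=5$, $n=6$ and $n\ge7$. For singular matrices it develops a majorization order on the rank distributions of submatrices and proves an auxiliary extremal theorem for rectangular matrices.

We replace all of this by one observation, Lemma~\ref{count}: a $(-1,1)$-matrix of rank $s+1$ with dependent columns has at most $s$ columns whose deletion lowers the rank, and if it has $s$ of them, then its other columns agree up to sign. Such columns are known in matroid theory as coloops \cite{Oxley}. From \cite{BG} we keep the induction on the order, the division into nonsingular and singular matrices, and the idea of expanding along two rows for which many $2\times2$ permanents vanish. The recurrences for $d(n,l)$, and the positivity and monotonicity of these numbers, are also known \cite{KS,BG}. We prove them again, so that the Laplace formula is the only result on permanents that we quote.

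Section~\ref{S2} fixes terminology and proves the observation above. Section~\ref{S3} treats the orders $n\le4$, and Section~\ref{S4} gives the recurrences. The induction step is carried out in Section~\ref{S5} for nonsingular matrices and in Section~\ref{S6} for singular ones.

\section{Definitions and preliminary lemmas}\label{S2}

For index sets $\alpha$ and $\beta$, let $A[\alpha|\beta]$ be the submatrix of $A$ in the rows $\alpha$ and the columns $\beta$, and let $A(\alpha|\beta)$ be what remains after these rows and columns are deleted. The Laplace formula \cite[Chapter 2, Theorem 1.2]{Minc} states that, for a square matrix $A$ and a fixed set $\alpha$ of rows,
\[
\per A=\sum_{|\beta|=|\alpha|}\per A[\alpha|\beta]\,\per A(\alpha|\beta).
\]
The same holds for columns.

Let $\one$ be the column of ones, and let $g_i$ be $\one$ with its $i$th entry negated. For $l<n$, the distinct columns $g_1,\dots,g_l,\one$ of $D_{(n,l)}$ are linearly independent, so $\rk D_{(n,l)}=l+1$. A matrix in $M_n(\pm1)$ with $l$ negative entries, no two in the same row or column, becomes $D_{(n,l)}$ after permuting rows and columns. Its permanent is therefore $d(n,l)$.

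\begin{definition}
Two $(-1,1)$-vectors $u,v$ are \emph{parallel} if $u=\pm v$, and \emph{adjacent} if $u$ differs from $v$ or from $-v$ in exactly one entry. A column of a matrix is \emph{essential} if deleting it lowers the rank.
\end{definition}

These properties of columns are preserved when rows and columns are permuted or negated.

\begin{lemma}\label{count}
Let $B\in M_{k,n}(\pm1)$ have rank $s+1<n$. Then $B$ has at most $s$ essential columns. If it has exactly $s$, then the other columns are mutually parallel.
\end{lemma}

\begin{proof}
An essential column lies outside the span of all the other columns. Hence $\rk B=e+\rho$, where $e$ is the number of essential columns and $\rho$ is the rank of the remaining ones. Since $e\le\rk B<n$, some column remains, and it is nonzero. Thus $\rho\ge1$, and $e=s$ means that $\rho=1$.
\end{proof}

The next lemma identifies the extremal matrices.

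\begin{lemma}\label{star}
Let $B\in M_{k,n}(\pm1)$ and $s<n$, with $k\le n$. Under either of the following hypotheses, $B$ can be turned into $D_{(n,k,s)}$ by negating rows and columns and permuting rows.
\begin{enumerate}
\item The last $n-s$ columns are mutually parallel. The first $s$ columns are adjacent to them and pairwise nonparallel.
\item We have $\rk B=s+1<n$, and the first $s$ columns are essential. Each of these lies, together with two of the last $n-s$ columns, in a $k\times k$ submatrix $C$ such that $C\sim D_{(k,l)}$ for some $l<k$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Negate rows so that the last column is $\one$. After negating columns, the last $n-s$ columns equal $\one$, and the first $s$ are distinct vectors $g_i$. Now permute the rows.

2. The last $n-s$ columns are parallel by Lemma~\ref{count}, and an essential column is parallel to no other column. If two columns of $D_{(k,l)}$ are parallel, then both equal $\one$, so every column is parallel or adjacent to them. Applying this to the submatrices $C$, we see that each essential column of $B$ is adjacent to the last $n-s$ columns. So the first hypothesis holds.
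\end{proof}

\section{Matrices of small order}\label{S3}

Direct expansion gives the following values of $d(n,l)$.
\begin{equation}\label{table}
\begin{array}{c|rrrrr}
 & l=0&1&2&3&4\\ \hline
n=2&2&0&2&&\\
n=3&6&2&2&-2&\\
n=4&24&12&8&4&8
\end{array}
\end{equation}

\begin{lemma}\label{n3}
Theorem~\ref{main} holds for $n=2$ and $n=3$.
\end{lemma}

\begin{proof}
In these orders any two columns are parallel or adjacent, and at most one class of parallel columns has more than one member. Placing a largest class last, we get $A\sim D_{(n,s)}$ for some $s<n$ by Lemma~\ref{star}(1). Comparing ranks gives $s=r$, and $d(n,r)\ge0$ by \eqref{table}.
\end{proof}

\begin{lemma}\label{n4}
Theorem~\ref{main} holds for $n=4$.
\end{lemma}

\begin{proof}
We show that $A\sim D_{(4,r)}$, or $A\sim H$, or $|\per A|<d(4,r)$. Call a column even or odd according to its number of negative entries. Columns of equal parity are parallel or orthogonal, and columns of different parity are adjacent.

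Suppose first that no two columns are orthogonal. Up to $\sim$, the matrix then consists of $j\le2$ columns $g_1$ and $4-j$ columns $\one$. It is $D_{(4,j)}$ if $j\le1$, and its permanent is $0$ if $j=2$.

Otherwise $r\ge1$, and we may assume that the columns are $g_1,g_2,u,v$. Expansion along the first two columns gives
\begin{equation}\label{four}
\per A=2u_1u_2(u_1v_1+u_2v_2)+2u_3u_4(u_3v_3+u_4v_4).
\end{equation}

\textbf{1.} One of $u,v$, say $u$, is even. Then $u$ is adjacent to $g_1$ and $g_2$. Also $u_1u_2=u_3u_4$, so $|\per A|=2|u^tv|$. If $v$ is orthogonal to $u$, this is $0$. If $v$ is parallel to $u$, then $A\sim D_{(4,2)}$ by Lemma~\ref{star}(1). If $v$ is adjacent to $u$, then $|\per A|=4$. This is less than $d(4,r)$ when $r\le2$, while for $r=3$ Lemma~\ref{star}(1) gives $A\sim D_{(4,3)}$.

\textbf{2.} Both $u$ and $v$ are odd. After negating columns, each column is one of the orthogonal vectors $g_1,\dots,g_4$, and exactly $r+1$ of these occur. If $r=3$, then $A\sim H$. If $r=2$, we may permute rows and columns so that the columns are $g_1,g_2,g_3,g_3$, and \eqref{four} gives $0$. If $r=1$, then \eqref{four} gives $|\per A|\le8<12$.
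\end{proof}

The exception $H$ will enter the induction twice. The next lemma deals with both occasions.

\begin{lemma}\label{had}
\begin{enumerate}
\item If $C\in M_4(\pm1)$ has three parallel columns and the fourth is orthogonal to them, then $\per C=0$.
\item If $A\in M_5(\pm1)$ has a submatrix $C\sim H$, then $|\per A|\le24$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We may assume that the columns are $\one,\one,\one,v$. Then $\per C=6\,\one^tv=0$.

2. We may assume that $A=\left(\begin{smallmatrix}H&x\\y^t&z\end{smallmatrix}\right)$. By \eqref{table}, $\per H(i|j)$ is $-2$ for $i=j$ and $2$ for $i\ne j$, so it is twice the $(i,j)$ entry of $H$. Expansion along the last row and the last column gives $\per A=8z+2x^tHy$. Since $H^tH=4I$, we have $|x^tHy|\le\|x\|\,\|Hy\|=2\cdot4$.
\end{proof}

\section{Recurrences for $\per D_{(n,r)}$}\label{S4}

\begin{lemma}
For $1\le r<n$,
\begin{align}
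d(n,r-1)-d(n,r)&=2d(n-1,r-1),\label{diff}\\
d(n,r)&=r\,d(n-1,r-1)+(n-r)\,d(n-1,r).\label{onerow}
\end{align}
For $n\ge5$, put $a=d(n-2,n-5)$, $b=d(n-2,n-4)$ and $c=d(n-2,n-3)$. Then
\begin{equation}\label{tworows}
\tfrac12\,d(n,n-1)=\tbinom{n-3}{2}\,a+(n-3)\,b+c.
\end{equation}
\end{lemma}

\begin{proof}
The matrices $D_{(n,r-1)}$ and $D_{(n,r)}$ differ only in the position $(r,r)$, which gives \eqref{diff}. Expanding $D_{(n,r)}$ along its last row gives \eqref{onerow}.

For \eqref{tworows}, expand $D_{(n,n-1)}$ along its first two rows. The $2\times2$ permanent in the columns $i<j$ is $0$ if $i\le2<j$, and is $2$ otherwise. The complementary permanent is $a$ if $3\le i<j<n$, is $b$ if $3\le i<j=n$, and is $c$ if $(i,j)=(1,2)$.
\end{proof}

\begin{lemma}\label{mono}
For $n\ge3$ we have $d(n,0)\ge d(n,1)\ge\dots\ge d(n,n-1)>0$, and all these inequalities are strict for $n\ge4$. For $n\ge5$, the numbers in \eqref{tworows} satisfy
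\begin{equation}\label{convex}
a>b\ge c>0\qquad\text{and}\qquad (n-4)(a-b)>b-c.
\end{equation}
\end{lemma}

\begin{proof}
For $n=3,4$, see \eqref{table}. For $n\ge5$, positivity follows by induction from $d(n,0)=n!$, from \eqref{onerow} for $1\le r\le n-2$, and from \eqref{tworows} for $r=n-1$. Strict monotonicity then follows from \eqref{diff}.

If $n=5$, then $(a,b,c)=(6,2,2)$ satisfies \eqref{convex}. If $n\ge6$, then \eqref{diff} gives
\[
a-b=2d(n-3,n-5)\ge2d(n-3,n-4)=b-c>0,
\]
and $n-4\ge2$.
\end{proof}

Monotonicity and the equality $\per H=d(4,2)$ give the following form of the induction hypothesis.

\begin{corollary}\label{hyp}
Assume that Theorem~\ref{main} holds in order $m\ge3$. If $C\in M_m(\pm1)$ has rank at least $s+1$, where $s\ge0$, then $|\per C|\le d(m,s)$, unless $C\sim H$ and $s=3$.
\end{corollary}

\section{Kr\"auter's conjecture for nonsingular matrices}\label{S5}

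\begin{theorem}\label{nonsing}
Let $n\ge5$, and assume that Theorem~\ref{main} holds in order $n-2$. If $A\in M_n(\pm1)$ is nonsingular, then $|\per A|\le d(n,n-1)$, and equality implies $A\sim D_{(n,n-1)}$.
\end{theorem}

\begin{proof}
Some two rows of $A$ are neither parallel nor adjacent. Indeed, no two rows are parallel, and if two rows are adjacent to a third, then up to sign they differ from each other in exactly two entries. We may thus assume that the first two rows agree on a set $P$ of columns and disagree on the complementary set $Q$, where $|P|,|Q|\ge2$.

Let $x$ be the first row, let $B$ consist of the last $n-2$ rows, and let $B_{ij}$ be $B$ without the columns $i$ and $j$. The $2\times2$ permanents in the first two rows vanish when one column is in $P$ and the other is in $Q$. Hence
\begin{equation}\label{expand}
\tfrac12\per A=\sum_{\{i,j\}\subseteq P}x_ix_j\per B_{ij}-\sum_{\{i,j\}\subseteq Q}x_ix_j\per B_{ij},
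\end{equation}
where the sums run over two-element subsets. The number of terms is
\[
\tbinom n2-|P||Q|\le\tbinom n2-2(n-2)=\tbinom{n-3}2+(n-3)+1=:N.
\]
By \eqref{tworows}, the bound that we want for $\frac12|\per A|$ is
\[
T:=\tfrac12\,d(n,n-1)=Nb+\tbinom{n-3}2(a-b)-(b-c).
\]

Let $E$ be the set of essential columns of $B$. Since $\rk B=n-2$, Lemma~\ref{count} gives $|E|\le n-3$. Each $B_{ij}$ has rank at least $n-4$, and it has rank at least $n-3$ unless both $i$ and $j$ lie in $E$. By Corollary~\ref{hyp},
\begin{equation}\label{terms}
|\per B_{ij}|\le a\quad\text{if }i,j\in E,\qquad |\per B_{ij}|\le b\quad\text{otherwise.}
\end{equation}

\textbf{1.} Suppose that $|E|\le n-4$. Then \eqref{terms} and \eqref{convex} give
\[
\tfrac12|\per A|\le Nb+\tbinom{n-4}2(a-b)=T-(n-4)(a-b)+(b-c)<T.
\]

\textbf{2.} Suppose that $|E|=n-3$, say $E=\{1,\dots,n-3\}$. By Lemma~\ref{count}, the last three columns of $B$ are parallel. If their indices all lay in $P$, or all in $Q$, then the corresponding columns of $A$ would span a space of dimension at most two, which is impossible. Negating the second row exchanges $P$ and $Q$, so we may assume that $n-2\in P$ and $n-1,n\in Q$. Thus $B_{n-1,n}$ occurs in \eqref{expand}. It is nonsingular, because its columns span the column space of $B$.

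If $B_{n-1,n}\sim H$, then $n=6$, and the essential columns of $B$ are orthogonal to the three parallel ones. By Lemma~\ref{had}(1), $\per B_{ij}=0$ for $i,j\in E$. Hence $\frac12|\per A|\le Nb=56<64=T$.

Otherwise $|\per B_{n-1,n}|\le c$, which improves \eqref{terms} by $b-c$ in one term. At most $\binom{n-3}2$ terms have $i,j\in E$, so
\begin{equation}\label{final}
\tfrac12|\per A|\le Nb+\tbinom{n-3}2(a-b)-(b-c)=T.
\end{equation}

\textbf{3.} Suppose that $|\per A|=d(n,n-1)$. Then equality holds in \eqref{final}. Since $a>b$, every pair from $E$ occurs in \eqref{expand}. Moreover, every term attains its bound, and all terms have the same sign. In particular, $E$ lies in $P$ or in $Q$. It meets $P$ because $|P|\ge2$. Therefore $P=\{1,\dots,n-2\}$ and $Q=\{n-1,n\}$.

For $i\in E$, the matrix $B_{i,n-2}$ has rank $n-3$ and permanent $\pm b$, so $B_{i,n-2}\sim D_{(n-2,n-4)}$ by the induction hypothesis. It contains the last two columns of $B$ and all the essential columns except the $i$th. As $|E|\ge2$, Lemma~\ref{star}(2) applies, and we may assume that $B=D_{(n,n-2,n-3)}$. The operations involved do not change $P$ or $Q$.

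Now every $\per B_{ij}$ is positive by Lemma~\ref{mono}. Hence the coefficients $x_ix_j$ for $i<j\le n-2$ and $-x_{n-1}x_n$ in \eqref{expand} are all equal. Since $n-2\ge3$, this forces $x_1=\dots=x_{n-2}$ and $x_{n-1}=-x_n$. After negating both if necessary, the first two rows are $(1,\dots,1,-1,1)$ and $(1,\dots,1,1,-1)$ in some order. So $A$ has $n-1$ negative entries, no two in the same row or column, and $A\sim D_{(n,n-1)}$.
\end{proof}

\section{Kr\"auter's conjecture for singular matrices}\label{S6}

\begin{theorem}\label{sing}
Let $n\ge5$, and assume that Theorem~\ref{main} holds in order $n-1$. If $A\in M_n(\pm1)$ has rank $r+1<n$, then $|\per A|\le d(n,r)$, and equality implies $A\sim D_{(n,r)}$.
\end{theorem}

\begin{proof}
If $r=0$, then $A\sim D_{(n,0)}$, so let $r\ge1$. We may assume that the last row is a linear combination of the others. Deleting it leaves a matrix $B$ of rank $r+1$. Let $e$ be the number of essential columns of $B$; by Lemma~\ref{count}, $e\le r$. Let $B_j$ be $B$ without its $j$th column. Then $B_j$ has rank $r$ for $e$ values of $j$, and rank $r+1$ for the others.

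If some $B_j\sim H$, then $n=5$ and $r=3$. In this case Lemma~\ref{had}(2) and \eqref{onerow} give $|\per A|\le24<32=d(5,3)$. Otherwise the induction hypothesis, Lemma~\ref{mono} and \eqref{onerow} give
\[
|\per A|=\Bigl|\sum_{j=1}^n a_{nj}\per B_j\Bigr|\le e\,d(n-1,r-1)+(n-e)\,d(n-1,r)\le d(n,r).
\]

Suppose that equality holds. Then $e=r$, because $d(n-1,r-1)>d(n-1,r)$. Each $B_j$ attains its bound, so $B_j\sim D_{(n-1,r-1)}$ or $B_j\sim D_{(n-1,r)}$. There are $n-r\ge2$ inessential columns, and any three columns of $B$ lie together in some $B_j$. After placing the essential columns first, we may therefore assume by Lemma~\ref{star}(2) that $B=D_{(n,n-1,r)}$.

All the $\per B_j$ are now positive, so equality forces $a_{n1}=\dots=a_{nn}$. Negating the last row if necessary, we obtain $A=D_{(n,r)}$.
\end{proof}

\begin{corollary}
Theorem~\ref{main} holds for all $n\ge2$. In particular, Kr\"auter's conjecture holds.
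\end{corollary}

\begin{proof}
Lemmas~\ref{n3} and~\ref{n4} cover $n\le4$. For $n\ge5$, Theorems~\ref{nonsing} and~\ref{sing} give, by induction on $n$, the inequality and the necessity of the condition for equality. The condition is sufficient because $d(n,r)>0$.
\end{proof}

\end{document}
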